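\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Claim}[Theorem]{Claim}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Can}{\mathcal{C}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\emphd}[1]{\textbf{\textit{#1}}}

\title{Borel Line Graphs of Multigraphs and Hypergraphs}
\author{Claude}
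\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the line graphs of Borel multigraphs by 9 forbidden induced subgraphs: the 7 finite graphs of Bermond and Meyer, the graph $\K_0$ from Anderson and Bernshteyn's theorem on simple graphs, and one new infinite graph. For hypergraphs of rank $k\geq 3$, continuum many forbidden subgraphs are needed. However, among locally countable graphs, $\K_0$ is again the only Borel obstruction if the rank may grow by a bounded amount. We also determine all families of finite graphs whose exclusion, along with that of $\K_0$, forces a locally countable Borel graph to have a countable Borel coloring. In particular, the claw alone can replace Beineke's 9 graphs in the Feldman--Moore theorem, which answers a question of Anderson and Bernshteyn.
\end{abstract}

\maketitle

\section{Introduction}

For vertices $x$, $y$ of a simple graph, we write $x\sim y$ if they are adjacent and $x\simeq y$ if they are adjacent or equal, and we let $N[x]=\{y: y\simeq x\}$. A \emphd{copy} of $H$ in $G$ is an induced subgraph isomorphic to $H$; if there is none, then $G$ \emphd{omits} $H$. A graph is \emphd{Borel} if its vertex set is a standard Borel space and its adjacency relation is Borel. A \emphd{Borel copy} is a copy for which the isomorphism can be taken to be Borel. We write $\chi_B(G)\leq\aleph_0$ if $G$ has a Borel proper coloring $V(G)\to\N$.

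Beineke \cite{Bei} showed that the line graphs of simple graphs are the graphs that omit 9 specific finite graphs, which we call the \emphd{Beineke graphs}. They include the claw $K_{1,3}$ and the graph $K_5^-$ obtained from $K_5$ by deleting an edge. Anderson and Bernshteyn found the Borel counterpart of this result. A \emphd{Borel line graph} is a graph Borel isomorphic to the line graph of a simple Borel graph. Let $\E_0$ be the relation of eventual equality on the Cantor space $\Can=\{0,1\}^\N$, and let $\K_0$ be the graph on $\Can$ that joins distinct $\E_0$-related points.

\begin{Theorem}[{Anderson--Bernshteyn \cite[Theorem 1.3]{AB}}]\label{thm:AB}
The Borel line graphs are exactly the Borel graphs that omit the Beineke graphs and have no Borel copy of $\K_0$.
\end{Theorem}

We study how far this characterization extends beyond simple graphs.

\begin{Definition}[Representations]
A \emphd{representation} of a graph $L$ assigns a nonempty finite set $\phi(x)$ to each vertex $x$ so that
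\[
x\simeq y\iff\phi(x)\cap\phi(y)\neq\emptyset.
\]
It is a \emphd{$k$-representation} if $|\phi(x)|\leq k$ for all $x$, and it is \emphd{Borel} if $\phi$ is a Borel map into the finite subsets of a standard Borel space. Accordingly, we call $L$ \emphd{$k$-representable} or \emphd{Borel $k$-representable}. The \emphd{star} of a point $a$ is the clique $S_a=\{x: a\in\phi(x)\}$.
\end{Definition}

Thus the $k$-representable graphs are the line graphs of hypergraphs of rank at most $k$, with repeated edges allowed. By adding private points, we may always assume that $|\phi(x)|=k$. In particular, the (Borel) $2$-representable graphs are the line graphs of (Borel) multigraphs. Bermond and Meyer \cite{BM} characterized the finite $2$-representable graphs by 7 forbidden induced subgraphs, and their result extends to infinite graphs by compactness. Our question is:
\begin{quote}
\textsl{Which $k$-representable Borel graphs are Borel $k$-representable?}
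\end{quote}

Already for $k=2$, excluding $\K_0$ is not enough. Let $\M_0$ be the graph on $\Can\times\{0,1\}$ in which $\Can\times\{0\}$ and $\Can\times\{1\}$ are cliques and
\[
(\alpha,0)\sim(\beta,1)\iff\alpha\,\E_0\,\beta.
\]
It has the $2$-representation $(\alpha,i)\mapsto\{i,[\alpha]_{\E_0}\}$, but no Borel representation (Lemma~\ref{lem:closed}). It omits $\K_0$, since it has no three pairwise nonadjacent vertices. It plays no role in Theorem~\ref{thm:AB} because it contains $K_5^-$. Our first result says that $\M_0$ completes the list for multigraphs.

\begin{Theorem}\label{thm:multi}
A Borel graph is the line graph of a Borel multigraph if and only if it omits the 7 graphs of Bermond and Meyer and has no Borel copy of $\K_0$ or $\M_0$.
\end{Theorem}

No degree assumption is made here. Rank $2$ is the largest rank for which such a theorem exists:

\begin{Theorem}\label{thm:nobasis}
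Let $k\geq3$. Suppose $\mathcal H$ is a family of Borel graphs such that a $k$-representable Borel graph is Borel $k$-representable if and only if it has no Borel copy of a member of $\mathcal H$. Then $|\mathcal H|\geq2^{\aleph_0}$.
\end{Theorem}

Nevertheless, for locally countable graphs, a version of Theorem~\ref{thm:AB} holds in every rank.

\begin{Theorem}\label{thm:hyper}
Let $k\geq 1$ and $f(k)=k^{2\binom{2k}{k}+1}$. For a locally countable $k$-representable Borel graph $L$, the following are equivalent:
\begin{enumerate}
\item $L$ is Borel $f(k)$-representable;
\item $L$ has a Borel representation;
\item $L$ has no Borel copy of $\K_0$;
\item $\chi_B(L)\leq\aleph_0$.
\end{enumerate}
\end{Theorem}

For every $k\geq3$, local countability is necessary, and $f(k)$ cannot be replaced by $k$ (Appendix~\ref{sec:examples}). We do not know the best possible value of $f(k)$.

The implication (3) $\Rightarrow$ (4) is a case of a much more general fact. By the graph form of the Feldman--Moore theorem \cite{FM,KST}, locally countable Borel line graphs have countable Borel colorings. Anderson and Bernshteyn deduced that $\chi_B(G)\leq\aleph_0$ for every locally countable Borel graph $G$ that omits the Beineke graphs and has no Borel copy of $\K_0$ \cite[Corollary 1.6]{AB}. They asked whether these hypotheses can be weakened, in particular whether some of the 9 graphs can be dropped, and proposed this as a Borel version of the theory of $\chi$-boundedness. We give a complete answer for finite forbidden subgraphs. A \emphd{biclique union} is a graph each of whose components is a complete bipartite graph or a single vertex.

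\begin{Theorem}\label{thm:color}
A locally countable Borel graph with no countable Borel coloring contains a Borel copy of $\K_0$, or a copy of every finite forest, or a copy of every finite biclique union.
\end{Theorem}

\begin{Corollary}\label{cor:class}
For an arbitrary family $\mathcal F$ of finite graphs, the following are equivalent:
\begin{enumerate}
\item every locally countable Borel graph $G$ that omits all members of $\mathcal F$ and has no Borel copy of $\K_0$ satisfies $\chi_B(G)\leq\aleph_0$;
\item $\mathcal F$ contains a forest and a biclique union (possibly the same graph).
\end{enumerate}
\end{Corollary}

The claw is both a forest and a biclique union, while the other Beineke graphs contain triangles. So a set of Beineke graphs has property (1) exactly when it includes the claw, and the other eight graphs can all be dropped. The corollary also applies to graphs omitting any fixed $K_{1,t}$, and to interval graphs, which omit $K_{2,2}$ and the subdivided claw.

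Theorem~\ref{thm:color} parallels a finite result due to R\"odl and to Kierstead and Penrice (see \cite{KP}): graphs that omit a given tree, a given complete bipartite graph, and a given clique have bounded chromatic number. In our setting infinite cliques are allowed, and the task is to assemble them into a copy of $\K_0$. Ramsey's theorem cannot simply be applied in each component; Gao and Xiao \cite{GX} showed that its Borel analog fails for every nonsmooth countable Borel equivalence relation.

Section~\ref{sec:tools} collects the background we need, and \S\ref{sec:outline} states the main intermediate results. The proofs occupy \S\S\ref{sec:multi}--\ref{sec:nobasis}.

\section{Tools from descriptive set theory}\label{sec:tools}

We freely use the Luzin--Novikov, Kuratowski--Ulam, and analytic separation theorems \cite[18.10, 8.41, 14.7]{Kec}, together with the following standard facts.
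\begin{itemize}
\item \emph{Novikov separation} \cite[28.5]{Kec}. If a Borel set is covered by countably many coanalytic sets $C_i$, then it is covered by Borel sets $D_i\subseteq C_i$.
\item \emph{Invariant separation} \cite[14.14]{Kec}. Let $E$ be an analytic equivalence relation. Two analytic sets with disjoint $E$-saturations are separated by an $E$-invariant Borel set.
\item \emph{Reflection} \cite[35.10]{Kec}. If $A\subseteq X$ is analytic, $D\subseteq X^n$ is Borel, and $A^n\cap D=\emptyset$, then $B^n\cap D=\emptyset$ for some Borel $B\supseteq A$.
\item \emph{Generic uniformization} (a consequence of the Jankov--von Neumann theorem \cite[18.1]{Kec}). If $A\subseteq\Can$ is nonmeager and Borel and $P\subseteq A\times X$ is a Borel set with nonempty sections, then $P$ contains the graph of a Borel function defined on a nonmeager Borel subset of $A$.
\end{itemize}

An equivalence relation $E$ is \emphd{smooth} if there is a real-valued Borel function $\pi$ such that $x\,E\,y\iff\pi(x)=\pi(y)$.

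\begin{Theorem}[Harrington--Kechris--Louveau \cite{HKL}]\label{thm:HKL}
If $E$ is a nonsmooth Borel equivalence relation on a Polish space $X$, then there is a continuous injection $h\colon\Can\to X$ with $\alpha\,\E_0\,\beta\iff h(\alpha)\,E\,h(\beta)$.
\end{Theorem}

We need a routine extension of this theorem to analytic sets.

\begin{Lemma}\label{lem:GE}
Let $E$ be a Borel equivalence relation on a Polish space $X$ and let $A\subseteq X$ be analytic. Then either $E$ is smooth on some Borel set $B\supseteq A$, or there is a continuous map $h\colon\Can\to A$ with $\alpha\,\E_0\,\beta\iff h(\alpha)\,E\,h(\beta)$. If $A$ is $E$-invariant, then $B$ can be taken $E$-invariant.
\end{Lemma}

\begin{proof}
Assume $A\neq\emptyset$, and let $E^*$ be the pullback of $E$ under a continuous surjection $q\colon\N^\N\to A$. If $E^*$ is nonsmooth, apply Theorem~\ref{thm:HKL} and compose with $q$. Otherwise, there are $E^*$-invariant Borel sets $D_n$, $n\in\N$, that separate the $E^*$-classes. Separate $q(D_n)$ from $q(\N^\N\setminus D_n)$ by an $E$-invariant Borel set $D_n'$. Any two points of $A$ that lie in the same sets $D'_n$ are $E$-related. By reflection, this remains true on a Borel set $B\supseteq A$, so $E$ is smooth on $B$. For the last statement, apply invariant separation to $A$ and $X\setminus B$.
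\end{proof}

As in \cite{AB}, we remove unwanted edges by means of a result of Miller \cite[Proposition 3]{Mil}: for every meager $R\subseteq\Can^2$, there is a continuous injection $\Can\to\Can$ that sends $\E_0$-related pairs to $\E_0$-related pairs and all other pairs outside of $R$. We use it in the following form.

\begin{Lemma}\label{lem:Miller}
Let $A\subseteq\Can$ be a nonmeager Borel set and let $R\subseteq\Can^2$ be meager. There is a continuous injection $\rho\colon\Can\to A$ that sends $\E_0$-related pairs to $\E_0$-related pairs and all other pairs outside of $R\cup\E_0$.
\end{Lemma}

\begin{proof}
Pick a finite word $u$ such that $A'=\{\alpha: u\alpha\in A\}$ is comeager. Apply Miller's result to the meager set
\[
\{(\alpha,\beta):(u\alpha,u\beta)\in R\}\,\cup\,\E_0\,\cup\,\big((\Can\setminus A')\times\Can\big).
\]
The resulting map $\rho'$ takes values in $A'$, and we let $\rho(\alpha)=u\rho'(\alpha)$.
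\end{proof}

\begin{Lemma}\label{lem:closed}
Suppose $L$ has a Borel representation and $g$, $h\colon\Can\to V(L)$ are Borel. Then there is an $\E_0$-invariant comeager set $C$ such that $\{(\alpha,\beta)\in C^2: g(\alpha)\simeq h(\beta)\}$ is closed in $C^2$. In particular, neither $\K_0$ nor $\M_0$ has a Borel representation.
\end{Lemma}

\begin{proof}
We may assume that the representation $\phi$ uses finite sets of reals, which we view as increasing tuples in $\bigsqcup_n\R^n$. Having a common entry is a closed condition on pairs of tuples. So it suffices to take an $\E_0$-invariant comeager set $C$ on which $\phi\circ g$ and $\phi\circ h$ are continuous. The last statement follows since $\E_0\cap C^2$ is a dense proper subset of $C^2$.
\end{proof}

Fix words $s_n\in\{0,1\}^n$ such that every finite binary word is a prefix of some $s_n$. The graph $\G_0$ on $\Can$ has the edges $\{s_n0\alpha,s_n1\alpha\}$ for $n\in\N$ and $\alpha\in\Can$. It is acyclic and has no countable Borel coloring \cite{KST}.

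\begin{Theorem}[{Kechris--Solecki--Todorcevic \cite[Theorem 6.6]{KST}}]\label{thm:KST}
If a locally countable Borel graph $G$ has no countable Borel coloring, then there is an injective Borel homomorphism from $\G_0$ to $G$.
\end{Theorem}

\section{Outline of the proofs}\label{sec:outline}

\subsection{Identifying twins (Theorem~\ref{thm:multi})}

Vertices $x$, $y$ are \emphd{twins} if $N[x]=N[y]$. Parallel edges of a multigraph are twins in its line graph, so identifying twins turns a $2$-representable graph into the line graph of a simple graph. This standard reduction is not directly available to us, since the twin relation is in general only coanalytic. Instead, we identify just enough twins to destroy all Beineke subgraphs. This is the step at which $\M_0$ appears.

\begin{Proposition}\label{prop:twins}
Let $L$ be a $2$-representable Borel graph with no Borel copy of $\K_0$ or $\M_0$. Then there is a Borel map $\pi\colon V(L)\to\R$ such that any two vertices with the same image are twins, and $\pi$ is not injective on any copy of a Beineke graph.
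\end{Proposition}

The image of $\pi$ is only analytic, so we also need to extend Theorem~\ref{thm:AB} to analytic sets. We deduce the extension from the results of \cite{AB}.

\begin{Proposition}\label{prop:analytic}
Let $L'$ be a Borel graph on $\R$, and let $A\subseteq\R$ be an analytic set containing no copy of a Beineke graph and no Borel copy of $\K_0$. Then $L'[Z]$ is a Borel line graph for some Borel set $Z\supseteq A$.
\end{Proposition}

Both propositions are proved in \S\ref{sec:multi}.

\subsection{Towers and cubes (Theorem~\ref{thm:color})}

We reduce Theorem~\ref{thm:color} to a problem about sequences of finite graphs. Below, $2^j$ also denotes the set of binary words of length $j$.

\begin{Definition}[Towers and cubes]
Let $\Sigma_0,\Sigma_1,\dots$ be finite alphabets and let $W_n=\Sigma_0\times\dots\times\Sigma_{n-1}$. A \emphd{tower} is a sequence of graphs $G_n$ on the sets $W_n$ such that
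\[
u\sim v\iff u\sigma\sim v\sigma\qquad\text{for all }u,v\in W_n\text{ and }\sigma\in\Sigma_n.
\]
The tower is \emphd{binary} if every alphabet is $\{0,1\}$, and \emphd{complete} if every $G_n$ is a complete graph. Its \emphd{independence number} is the supremum of the independence numbers of the graphs $G_n$.

A \emphd{cube} consists of \emphd{breakpoints} $0=m_0<m_1<\cdots$ and, for each $j$, two distinct words $w_j^0,w_j^1\in\prod_{m_j\leq l<m_{j+1}}\Sigma_l$. Its $j$-th \emphd{level} consists of the words
\[
w^\epsilon=w_0^{\epsilon_0}\cdots w_{j-1}^{\epsilon_{j-1}}\in W_{m_j},\qquad\epsilon\in2^j.
\]
We regard a cube in a tower as a binary tower by letting $\epsilon\sim\epsilon'$ when $w^\epsilon\sim w^{\epsilon'}$.
\end{Definition}

Note that a cube in a cube is a cube in the original tower. The proof has two steps, both carried out in \S\ref{sec:color}.

\begin{Proposition}\label{prop:tower}
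Let $G$ be a locally countable Borel graph with no countable Borel coloring. If $G$ omits some finite tree and some $K_{r,r}$, then there are a binary tower $(G_n)$ with finite independence number and a Borel injection $h\colon\Can\to V(G)$ such that for all $u,v\in2^n$ and $\alpha\in\Can$,
\[
h(u\alpha)\sim h(v\alpha)\iff u\sim v\text{ in }G_n.
\]
\end{Proposition}

\begin{Proposition}\label{prop:Ramsey}
Every binary tower with finite independence number has a complete cube.
\end{Proposition}

The idea behind Proposition~\ref{prop:tower} is that, when a tree is omitted, either end of an edge in a small open set can be moved slightly without destroying the edge. Moving the two ends alternately produces two cubes that are completely joined to each other. As $K_{r,r}$ is omitted, one of them has finite independence number.

\subsection{Hypergraphs (Theorems~\ref{thm:nobasis} and \ref{thm:hyper})}

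For Theorem~\ref{thm:hyper}, we cover the edges of $L$ by sets that are unions of two cliques, using each vertex a bounded number of times. A countable Borel coloring enumerates each of these sets, which lets us choose a representation on each of them separately (\S\ref{sec:hyper}). For Theorem~\ref{thm:nobasis}, we encode the problem of directing a Borel family of bi-infinite paths, and decorate the paths in continuum many distinguishable ways (\S\ref{sec:nobasis}).

\section{Proof of Theorem~\ref{thm:multi}}\label{sec:multi}

Let $L$ be a $2$-representable Borel graph on a Polish space $X$. Fix a representation $\phi$, not necessarily Borel, with $|\phi(x)|=2$ for all $x$. A vertex $x$ is \emphd{simplicial} if $N[x]$ is a clique. The next lemma locates the two obstructions.

\begin{Lemma}\label{lem:obstruction}
Let $h\colon\Can\to X$ be a Borel map that takes only nonsimplicial values and sends $\E_0$-related points to twins. If the preimage of each twin class is countable, then $L$ has a Borel copy of $\K_0$ or $\M_0$.
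\end{Lemma}

\begin{proof}
Assume that $L$ has no Borel copy of $\K_0$.

\begin{Claim}\label{cl:star}
Let $A\subseteq\Can$ be a nonmeager Borel set and let $g\colon A\to X$ be a Borel map such that $\phi\circ g$ is countable-to-one and $g(\alpha)\simeq g(\beta)$ for all $\E_0$-related $\alpha,\beta\in A$. Then $g$ maps some nonmeager Borel subset of $A$ injectively into a star $S_a$ that is a Borel set.
\end{Claim}

\begin{proof}
Since $g$ is countable-to-one, the Luzin--Novikov theorem allows us to shrink $A$ so that $g$ is injective. Let $R=\{(\alpha,\beta)\in A^2:g(\alpha)\simeq g(\beta)\}$. If $R$ were meager, then $g\circ\rho$, with $\rho$ given by Lemma~\ref{lem:Miller}, would produce a Borel copy of $\K_0$. So, by the Kuratowski--Ulam theorem, the section of $R$ at some $\alpha$ is nonmeager. Hence $g^{-1}(S_a)$ is nonmeager for one of the two points $a\in\phi(g(\alpha))$.

In particular, $\phi$ takes three distinct values $\{a,b_1\}$, $\{a,b_2\}$, $\{a,b_3\}$ on $S_a$, say at $x_1$, $x_2$, $x_3$. A $2$-element set meeting all three values contains $a$. Thus $S_a=N[x_1]\cap N[x_2]\cap N[x_3]$ is Borel, and $g^{-1}(S_a)$ is the desired set.
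\end{proof}

Vertices with the same value of $\phi$ are twins, so Claim~\ref{cl:star} applies to $h$. We get a nonmeager Borel set $A_1$ that $h$ maps injectively into a Borel star $S_a$. For $\alpha\in A_1$, write $\phi(h(\alpha))=\{a,b(\alpha)\}$, and note that the map $b$ is countable-to-one. Since $h(\alpha)$ is not simplicial, it has a neighbor $g(\alpha)\notin S_a$. By generic uniformization, we can choose $g$ to be Borel on a nonmeager Borel set $A_2\subseteq A_1$. For $\alpha,\beta\in A_2$,
\begin{equation}\label{eq:cross}
g(\alpha)\sim h(\beta)\iff b(\beta)\in\phi(g(\alpha)).
\end{equation}
Taking $\beta=\alpha$, we see that $b(\alpha)\in\phi(g(\alpha))$, so $\phi\circ g$ is countable-to-one. If $\alpha\,\E_0\,\beta$, then $h(\alpha)$ and $h(\beta)$ are twins, so $g(\alpha)\sim h(\beta)$. In that case $b(\beta)\in\phi(g(\alpha))\cap\phi(g(\beta))$, and hence $g(\alpha)\simeq g(\beta)$. By Claim~\ref{cl:star}, $g$ maps a nonmeager Borel set $A_3\subseteq A_2$ injectively into a clique.

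By \eqref{eq:cross}, the Borel relation $R=\{(\alpha,\beta)\in A_3^2:g(\alpha)\sim h(\beta)\}$ has a countable section at each $\alpha$, so it is meager. Apply Lemma~\ref{lem:Miller} to $A_3$ and $R$ to obtain $\rho$. The cliques $h(A_3)\subseteq S_a$ and $g(A_3)\subseteq X\setminus S_a$ are disjoint, so the map
\[
(\alpha,0)\mapsto h(\rho(\alpha)),\qquad(\alpha,1)\mapsto g(\rho(\alpha))
\]
gives a Borel copy of $\M_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:twins}]
Let $F$ be the twin relation, which is a coanalytic equivalence relation.

\begin{Claim}\label{cl:E}
There is a Borel equivalence relation $E\subseteq F$ such that every copy of a Beineke graph in $L$ has two distinct $E$-related vertices.
\end{Claim}

\begin{proof}
Let $D_n$ be the Borel set of injective $n$-tuples that enumerate a copy of a Beineke graph. The map $\phi$ is not injective on such a copy, as otherwise the copy would be the line graph of a simple graph. So $D_n$ is covered by the coanalytic sets $\{\bar x:x_i\,F\,x_j\}$, $i<j$. By Novikov separation, it is covered by Borel sets $D_{n,i,j}\subseteq\{\bar x:x_i\,F\,x_j\}$. Let $E^{(0)}\subseteq F$ be the analytic equivalence relation generated by all pairs $(x_i,x_j)$ with $\bar x\in D_{n,i,j}$.

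Given an analytic equivalence relation $E^{(m)}\subseteq F$, choose a Borel set $R_m$ with $E^{(m)}\subseteq R_m\subseteq F$, and let $E^{(m+1)}\subseteq F$ be the analytic equivalence relation generated by $R_m$. Then $E=\bigcup_mE^{(m)}=\bigcup_mR_m$ is as required.
\end{proof}

Let $Q$ be the set of nonsimplicial vertices. It is analytic and $F$-invariant.

\begin{Claim}\label{cl:two}
Every $F$-class in $Q$ consists of at most two $E$-classes.
\end{Claim}

\begin{proof}
Suppose $x_1,x_2,x_3\in Q$ are twins, no two of which are $E$-related. Take distinct nonadjacent $y,z\in N[x_1]$. They are not twins of each other or of any $x_i$. So $x_1,x_2,x_3,y,z$ induce a copy of $K_5^-$ that contradicts Claim~\ref{cl:E}.
\end{proof}

Apply Lemma~\ref{lem:GE} to $E$ and $Q$. By Claim~\ref{cl:two}, a map $h$ as in its second alternative would satisfy the hypotheses of Lemma~\ref{lem:obstruction}, which is impossible. Hence $E$ is smooth on an $E$-invariant Borel set $B\supseteq Q$.

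All vertices outside $B$ are simplicial, and adjacent simplicial vertices are twins. So on $X\setminus B$, the relation $F$ coincides with the Borel relation $\simeq$. It is smooth there, since otherwise Theorem~\ref{thm:HKL} would give a Borel copy of $\K_0$. Thus $E'=E|_B\cup F|_{X\setminus B}$ is a smooth equivalence relation, and $E\subseteq E'\subseteq F$ because $B$ is $E$-invariant. Any map $\pi$ witnessing the smoothness of $E'$ has the required properties.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:analytic}]
A \emph{line graph relation} on a graph is an equivalence relation on its edges such that each class is the edge set of a clique and each vertex meets at most two classes. Such a relation restricts to a line graph relation on every induced subgraph. We use the following result \cite[Theorems 3.6 and 3.7]{AB}: a Borel graph that omits the Beineke graphs has a Borel line graph relation, and any given Borel line graph relation on it is smooth if and only if the graph is a Borel line graph.

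By reflection, there is a Borel set $Z_0\supseteq A$ such that $L'[Z_0]$ omits the Beineke graphs. Let $\approx$ be a Borel line graph relation on $L'[Z_0]$. View edges as increasing pairs of reals, and extend $\approx$ to $\R^2$ by making all other classes singletons. Apply Lemma~\ref{lem:GE} to $\approx$ and the analytic set of edges of $L'[A]$.

In the second alternative, the endpoints of the edges in $h(\Can)$ form a compact set $K\subseteq A$ such that $\approx$ is nonsmooth on the edges of $L'[K]$. Then $L'[K]$ is not a Borel line graph, so by Theorem~\ref{thm:AB} it has a Borel copy of $\K_0$, contrary to our assumption. Therefore $\approx$ is smooth on a Borel set $B$ containing all edges of $L'[A]$. By reflection, there is a Borel set $Z$ with $A\subseteq Z\subseteq Z_0$ such that all edges of $L'[Z]$ lie in $B$. Then $L'[Z]$ is a Borel line graph.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
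Necessity follows from the Bermond--Meyer theorem and Lemma~\ref{lem:closed}. Conversely, let $L$ be a $2$-representable Borel graph with no Borel copy of $\K_0$ or $\M_0$. Take $\pi$ from Proposition~\ref{prop:twins} and let $A=\pi(V(L))$. Since $\pi$ only identifies twins, the symmetric analytic sets
\[
\{(\pi(x),\pi(y)):x\simeq y\}\qquad\text{and}\qquad\{(\pi(x),\pi(y)):x\not\simeq y\}
\]
are disjoint. Separating them by a symmetric Borel set, we obtain a Borel graph $L'$ on $\R$ such that
\begin{equation}\label{eq:quotient}
x\simeq y\text{ in }L\iff\pi(x)\simeq\pi(y)\text{ in }L'.
\end{equation}

A copy of a Beineke graph in $L'[A]$ would lift to a copy in $L$ on which $\pi$ is injective, so there is none. Suppose $e\colon\Can\to A$ gives a Borel copy of $\K_0$. By generic uniformization, there is a Borel map $g$ with $\pi\circ g=e$ on a nonmeager Borel set. Composing $g$ with a map from Lemma~\ref{lem:Miller} gives a Borel copy of $\K_0$ in $L$, a contradiction. By Proposition~\ref{prop:analytic}, $L'[Z]$ has a Borel $2$-representation $\psi$ for some Borel $Z\supseteq A$. By \eqref{eq:quotient}, $\psi\circ\pi$ is a Borel $2$-representation of $L$.
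\end{proof}

\section{Proof of Theorem~\ref{thm:color}}\label{sec:color}

\subsection{Finding cubes}

Call a nonempty set $S\subseteq W_n$ \emphd{branching} if every suffix of length less than $n$ of a word in $S$, including the empty suffix, has exactly two one-letter extensions to the left that are suffixes of words in $S$. Such a set has exactly $2^{n-m}$ suffixes that start at position $m$. For example, $\{0,1\}^n$ is branching. The next lemma adapts the counting proof of Szemer\'edi's cube lemma \cite{Sze}. It will be important that the breakpoints are chosen in advance.

\begin{Lemma}\label{lem:cube}
For all $t\geq2$ and $c>0$, there are $0=m_0<m_1<\cdots$ with the following property. Suppose that $|\Sigma_l|\leq t$ for all $l$ and that, for infinitely many $n$, we are given a subset $B_n$ of a branching set $S_n\subseteq W_n$ with $|B_n|\geq c2^n$. Then there is a cube with breakpoints $(m_j)$ such that for every $j$, there are $n\geq m_j$ and a word $v$ with $w^\epsilon v\in B_n$ for all $\epsilon\in2^j$.
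\end{Lemma}

\begin{proof}
Let $c_0=c$. Given $c_j$ and $m_j$, pick $d_j\geq1$ with $c_j2^{d_j}\geq2$, and set
\[
m_{j+1}=m_j+d_j,\qquad c_{j+1}=c_j/(2t^{2d_j}).
\]
We choose the words of the cube recursively so that, for each $j$, the set
\[
B_{n,j}=\{v:w^\epsilon v\in B_n\text{ for all }\epsilon\in2^j\}
\]
has at least $c_j2^{n-m_j}$ elements for infinitely many $n$. This holds for $j=0$.

Assume it holds for $j$, and consider one such $n\geq m_{j+1}$. Group the words of $B_{n,j}$ by their suffix $v'$ starting at position $m_{j+1}$. Since $S_n$ is branching, there are at most $2^{n-m_{j+1}}\leq(c_j/2)2^{n-m_j}$ groups, each of size at most $2^{d_j}$. So at least $(c_j/2)2^{n-m_j}$ words lie in groups of size at least $2$, and there are at least $(c_j/2)2^{n-m_{j+1}}$ such groups. There are at most $t^{2d_j}$ pairs of words on the positions $m_j,\dots,m_{j+1}-1$. Hence some pair $w_j^0\neq w_j^1$ satisfies $w_j^0v',w_j^1v'\in B_{n,j}$ for at least $c_{j+1}2^{n-m_{j+1}}$ suffixes $v'$. One pair works for infinitely many $n$, which completes the step.
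\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Ramsey}]
We use induction on the independence number $a$; if $a=1$, the tower itself is complete. Let $y_n$ be a vertex of $G_n$ for which $B_n=\{0,1\}^n\setminus N[y_n]$ is largest.

Suppose first that for some $c>0$, we have $|B_n|\geq c2^n$ infinitely often. Take the cube given by Lemma~\ref{lem:cube}. By appending a suitable word $v$, we turn any independent set in one of its levels into an independent subset of some $B_n$, to which we can add $y_n$. So the cube has independence number at most $a-1$, and the inductive hypothesis applies to it.

Otherwise, $|B_n|=o(2^n)$, and we build a complete cube directly. Suppose its $j$-th level $\{w^\epsilon:\epsilon\in2^j\}$ has been chosen and is a clique in $G_{m_j}$. For $n>m_j$, pick $v,v'\in\{0,1\}^{n-m_j}$ independently and uniformly at random. The probability that $w^\epsilon v\not\sim w^{\epsilon'}v'$ for some $\epsilon,\epsilon'\in2^j$ is at most
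\[
4^j\,(|B_n|+1)/2^{n-m_j},
\]
which is less than $1$ for large $n$. Choose $n$, $v$, $v'$ such that all these pairs are adjacent; in particular, $v\neq v'$. Set $m_{j+1}=n$, $w_j^0=v$, and $w_j^1=v'$. Since appending a common word preserves adjacency, the next level is again a clique.
\end{proof}

\subsection{Building a tower}

\begin{proof}[Proof of Proposition~\ref{prop:tower}]
Suppose $G$ omits $K_{r,r}$ and a tree $T$ with $t\geq3$ vertices. By Theorem~\ref{thm:KST}, we may pass to an induced subgraph and assume that $V(G)=\Can$ and that $G$ contains every edge of $\G_0$.

Let $\Gamma$ be the group of finitely supported binary sequences, acting on $\Can$ by addition modulo $2$. Choose a $\Gamma$-invariant dense $G_\delta$ set $X\subseteq\Can$ in which the sets $\{x\in X:x\sim x+\gamma\}$, $\gamma\in\Gamma$, are all relatively clopen. From now on we work in the Polish space $X$, with a fixed complete metric. A \emph{$\Gamma$-edge} is an edge of $G$ whose ends lie in the same orbit. As $G$ contains the edges of $\G_0$, every nonempty open subset of $X$ contains a $\Gamma$-edge.

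\begin{Claim}\label{cl:move}
For every nonempty open set $U$, there are a nonempty open set $U'$ and a set $\Sigma\subseteq\Gamma$ with $0\in\Sigma$, $|\Sigma|\leq t$, and $U'+\Sigma\subseteq U$, such that whenever $x,y\in U'$ form a $\Gamma$-edge, we have $x+\sigma\sim y$ for some $\sigma\in\Sigma\setminus\{0\}$.
\end{Claim}

\begin{proof}
Write $T_1\subset\dots\subset T_t=T$, where $T_1$ is a vertex and each tree arises from the previous one by adding a leaf. Let $j$ be largest such that $U$ contains a copy of $T_j$ lying in a single orbit. Then $2\leq j<t$. Write this copy as $x_0+\Sigma$, where $x_0$ is the vertex at which the next leaf is to be attached. For a small enough open neighborhood $U'$ of $x_0$, the sets $U'+\sigma$, $\sigma\in\Sigma$, are disjoint subsets of $U$, and for each $x\in U'$, the map $x_0+\sigma\mapsto x+\sigma$ is an isomorphism of induced subgraphs.

If $x,y\in U'$ form a $\Gamma$-edge, then $y\notin x+\Sigma$. By the maximality of $j$, the set $(x+\Sigma)\cup\{y\}$ is not a copy of $T_{j+1}$. So $y$ has a neighbor in $x+\Sigma$ other than $x$.
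\end{proof}

Starting with $U_0=X$, apply Claim~\ref{cl:move} to $U_n$ to get $U'$ and $\Sigma_n$. We use the sets $\Sigma_n$ as alphabets, and for a word $u$, we write $x+u$ for the result of adding all letters of $u$ to $x$. Shrink $U'$ to a nonempty open set $U_{n+1}$ such that:
\begin{enumerate}
\item[(a)] the closures of the sets $U_{n+1}+\sigma$, $\sigma\in\Sigma_n$, are disjoint subsets of $U_n$;
\item[(b)] the sets $U_{n+1}+u$, $u\in W_{n+1}$, have diameter less than $2^{-n}$;
\item[(c)] for $u,v\in W_{n+1}$, the truth of $x+u\sim x+v$ is the same for all $x\in U_{n+1}$.
\end{enumerate}
The conclusion of Claim~\ref{cl:move} still holds for $U_{n+1}$. For $u,v\in W_n$, put $u\sim v$ if $x+u\sim x+v$ for $x\in U_n$. By (a) and (c), this defines a tower $(H_n)$, and for each $x\in U_n$, the map $u\mapsto x+u$ is an isomorphism from $H_n$ onto an induced subgraph of $G$.

For $\zeta\in\prod_l\Sigma_l$, let $\Phi(\zeta)$ be the unique point of $\bigcap_n(U_n+\zeta|_n)$. By (a) and (b), $\Phi$ is a well-defined continuous injection. If $u\in W_n$ and $\eta\in\prod_{l\geq n}\Sigma_l$, then $\Phi(0^n\eta)\in U_n$ and $\Phi(u\eta)=\Phi(0^n\eta)+u$. Therefore,
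\begin{equation}\label{eq:Phi}
\Phi(u\eta)\sim\Phi(v\eta)\iff u\sim v\qquad\text{for all }u,v\in W_n.
\end{equation}

\begin{Claim}\label{cl:finite}
Some cube in the tower $(H_n)$ has independence number less than $r$.
\end{Claim}

\begin{proof}
Let $(m_j)$ be the breakpoints given by Lemma~\ref{lem:cube} for $t$ and $c=1$. Color the positions $m_j,\dots,m_{j+1}-1$ red if $j$ is even and blue if $j$ is odd. For a word $u$ occupying an interval of positions, let $u_{\rm red}$ and $u_{\rm blue}$ be the sums of its letters in the red and the blue positions respectively.

For each $n$, fix a $\Gamma$-edge $x_ny_n$ in $U_n$. We construct a branching set $B_n\subseteq W_n$ from right to left, so that each of its suffixes $u$, starting at a position $l$, satisfies
\begin{equation}\label{eq:edge}
x_n+u_{\rm red}\text{ and }y_n+u_{\rm blue}\text{ form a $\Gamma$-edge in }U_l.
\end{equation}
This holds for the empty suffix, with $l=n$. If it holds for a suffix $u$ starting at $l+1$, then it holds for $0u$. By Claim~\ref{cl:move}, applied to the end of the edge that corresponds to the color of $l$, it also holds for $\sigma u$ with some nonzero $\sigma\in\Sigma_l$. We take these as the two extensions of $u$.

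Apply Lemma~\ref{lem:cube} to the sets $B_n$ to get words $w_j^0$, $w_j^1$. Define two cubes with breakpoints $m_0,m_2,m_4,\dots$. In the \emph{red cube}, the $i$-th pair of words consists of $w_{2i}^0$ and $w_{2i}^1$ followed by zeros. In the \emph{blue cube}, it consists of $w_{2i+1}^0$ and $w_{2i+1}^1$ preceded by zeros.

Fix $i$, and take $n$ and $v$ such that $w^\epsilon v\in B_n$ for all $\epsilon\in2^{2i}$. Let $x=x_n+v_{\rm red}$ and $y=y_n+v_{\rm blue}$. By \eqref{eq:edge}, we have $x,y\in U_{m_{2i}}$ and
\[
x+u\sim y+u'
\]
for all $u$ in the $i$-th level of the red cube and $u'$ in the $i$-th level of the blue cube. If both cubes had independence number at least $r$, then for large $i$ both levels would contain independent sets of size $r$. Adding these sets to $x$ and $y$ respectively would give a copy of $K_{r,r}$ in $G$, a contradiction.
\end{proof}

Let $(G_n)$ be the cube from Claim~\ref{cl:finite}, and denote its words by $z_j^0$, $z_j^1$. By \eqref{eq:Phi}, the map $h(\alpha)=\Phi(z_0^{\alpha(0)}z_1^{\alpha(1)}\cdots)$ is as required.
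\end{proof}

\subsection{Finishing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:color}]
Suppose $G$ has no countable Borel coloring and omits both a finite forest and a finite biclique union $H$. Every finite forest is an induced subgraph of a finite tree, so $G$ omits a finite tree. Let $r=|V(H)|$. Fewer than $r$ components of $G$ contain a copy of $K_{r,r}$, since otherwise $G$ would contain $H$. These components are countable, so after deleting them $G$ still has no countable Borel coloring. We may thus assume that $G$ omits $K_{r,r}$.

Take $(G_n)$ and $h$ from Proposition~\ref{prop:tower}, and let $w_j^0$, $w_j^1$ be the words of a complete cube given by Proposition~\ref{prop:Ramsey}. The Borel injection $g(\alpha)=h(w_0^{\alpha(0)}w_1^{\alpha(1)}\cdots)$ sends distinct $\E_0$-related points to adjacent vertices. Since $G$ is locally countable, the relation $R=\{(\alpha,\beta):g(\alpha)\simeq g(\beta)\}$ is meager. With $\rho$ given by Lemma~\ref{lem:Miller}, the map $g\circ\rho$ yields a Borel copy of $\K_0$.
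\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:class}]
Theorem~\ref{thm:color} gives (2) $\Rightarrow$ (1). If $\mathcal F$ contains no forest, then $\G_0$ violates (1). If $\mathcal F$ contains no biclique union, join two points of $\Can$ when they differ in a finite odd number of coordinates (this parity relation is also used in \cite{GX}). The components of this graph are complete bipartite, so it omits $\K_0$ and all members of $\mathcal F$. It contains every edge of $\G_0$, so it violates (1).
\end{proof}

\section{Proof of Theorem~\ref{thm:hyper}}\label{sec:hyper}

The implication (1) $\Rightarrow$ (2) is trivial, and (2) $\Rightarrow$ (3) follows from Lemma~\ref{lem:closed}. A $k$-representable graph omits $K_{1,k+1}$, so (3) $\Rightarrow$ (4) follows from Corollary~\ref{cor:class}. It remains to prove (4) $\Rightarrow$ (1).

Fix a Borel proper coloring $c\colon V(L)\to\N$ and a $k$-representation $\phi$, not necessarily Borel, with $|\phi(x)|=k$ for all $x$. Let $q=\binom{2k}{k}$. We use the skew Bollob\'as inequality \cite{Fra}: if $A_1,\dots,A_m$ and $B_1,\dots,B_m$ are $k$-element sets with $A_i\cap B_i=\emptyset$ for all $i$ and $A_i\cap B_j\neq\emptyset$ for all $i<j$, then $m\leq q$.

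A \emphd{flat} is a nonempty set of the form $\bigcap_{w\in W}N[w]$ with $W\neq\emptyset$. For example, every maximal clique is a flat. A flat is \emphd{prime} if it is not a union of at most $k$ smaller flats; this imitates the notion of an irreducible closed set. If a prime flat is covered by at most $k$ flats, then it is contained in one of them.

\begin{Claim}\label{cl:chain}
If $Z_0\supsetneq\dots\supsetneq Z_m$ are flats, then $m\leq q$. Consequently, every flat is an intersection of at most $q+1$ sets $N[w]$.
\end{Claim}

\begin{proof}
For $1\leq i\leq m$, choose $x_i\in Z_{i-1}\setminus Z_i$ and $w_i$ such that $Z_i\subseteq N[w_i]$ and $x_i\notin N[w_i]$. Apply the skew Bollob\'as inequality to $A_i=\phi(w_i)$ and $B_i=\phi(x_i)$.
\end{proof}

Let $\mathcal P$ be the family of maximal prime flats. By Claim~\ref{cl:chain}, every prime flat is contained in a member of $\mathcal P$.

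\begin{Claim}\label{cl:prime}
The members of $\mathcal P$ are cliques. Every vertex $x$ belongs to at most $k^q$ of them, and $N[x]$ is covered by at most $k^q$ of them.
\end{Claim}

\begin{proof}
A prime flat lies in some set $N[w]=\bigcup_{a\in\phi(w)}S_a$. It is therefore covered by $k$ maximal cliques, and so it is contained in one of them.

Starting from $N[x]$, repeatedly split each nonprime flat into at most $k$ smaller flats. By Claim~\ref{cl:chain}, this stops after at most $q$ rounds and expresses $N[x]$ as a union of at most $k^q$ prime flats, which we call pieces. Each piece lies in a member of $\mathcal P$, which gives the required cover. If $x\in P\in\mathcal P$, then $P\subseteq N[x]$. Being prime, $P$ is contained in one of the current flats after every round, and hence in a piece. By maximality, $P$ equals that piece.
\end{proof}

We can regard $\mathcal P$ as a standard Borel space. Indeed, flats are defined by $(q+1)$-tuples of vertices from a single component. The statements that a tuple defines a member of $\mathcal P$, and that two tuples define the same flat, involve only quantifiers over that countable component, so they are Borel. By the Luzin--Novikov theorem, there are Borel maps $g_n$ such that $g_0(x),g_1(x),\dots$ list the $(q+1)$-tuples from the component of $x$. Each clique $P\in\mathcal P$ has a unique vertex $x_P$ of least color, and we identify $P$ with the first tuple $g_n(x_P)$ that defines it. These tuples form a Borel set, and the relation $x\in P$ is Borel.

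Using the Luzin--Novikov theorem again, assign to each $x$, in a Borel way, a family $\Lambda(x)\subseteq\mathcal P$ of size at most $k^q$ that covers $N[x]$. For each unordered pair $e=\{P,P'\}$ of members of $\mathcal P$, where $P=P'$ is allowed, let
\[
V_e=\{x\in P:P'\in\Lambda(x)\}\cup\{x\in P':P\in\Lambda(x)\}.
\]
Every vertex lies in at most $k^{2q}$ of the sets $V_e$. If $x\simeq y$, choose $P\in\Lambda(y)$ containing $x$ and $P'\in\Lambda(x)$ containing $y$; then $x,y\in V_{\{P,P'\}}$.

Each color occurs at most twice in $V_e$. Ordering $V_e$ by color, with ties broken by a Borel linear order, gives a finite or infinite enumeration $v_0,v_1,\dots$ that is Borel in $e$. Renaming the points used by $\phi$ in order of appearance shows that $L[V_e]$ has a $k$-representation that sends each $v_n$ to a subset of $\{1,\dots,k(n+1)\}$. Such representations are the branches of full length of a finitely branching tree that is Borel in $e$. Let $\psi_e$ be the leftmost one; by K\H{o}nig's lemma, it is Borel in $e$. Then
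\[
\psi(x)=\{(e,a):x\in V_e,\ a\in\psi_e(x)\}
\]
is a Borel representation of $L$ with $|\psi(x)|\leq k^{2q+1}=f(k)$. \qed

\section{Proof of Theorem~\ref{thm:nobasis}}\label{sec:nobasis}

Fix $k\geq3$ and an irrational real $\xi$. Let $\|x\|$ denote the distance from $x$ to $0$ in $\R/\Z$. On
\[
Y=\{x\in\R/\Z:2x\notin\Z\xi\}\times\Z/2\Z,
\]
consider the maps $\tau(x,i)=(x+\xi,i+1)$ and $\iota(x,i)=(-x,i)$. Both preserve the Haar probability measure $\mu$, the map $\tau$ is ergodic, and $\iota\tau\iota=\tau^{-1}$. Moreover, $\iota$ maps no $\tau$-orbit to itself. Write $p(y)=\{y,\iota y\}$.

For $0<\theta<\|3\xi\|/2$, define a Borel graph $B_\theta$ as follows.
\begin{itemize}
\item The \emph{spine vertices} are the sets $p(y)$, and $p(y)$ is joined to $p(\tau y)$. These edges form bi-infinite paths, called \emph{spines}.
\item Each spine vertex $p$ is joined to a new vertex $\ell(p)$, its \emph{tip}.
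\item If $y=(x,i)$ and $\|x+3\xi/2\|<\theta$, then $\ell(p(y))$ is joined to $\ell(p(\tau^3y))$.
\end{itemize}
The last condition is unchanged when $y$ is replaced by $\iota\tau^3y$, which describes the same pair of tips. Spine vertices have degree $3$, and by the choice of $\theta$, tips have degree at most $2$. It follows that $B_\theta$ has no $4$-cycles. By equidistribution, the tips of degree $2$ have density $4\theta$ along every spine. The graph $B_\theta$ is bipartite, with \emph{sides} $V_0$ and $V_1$, where $p(x,i)\in V_i$ and $\ell(p(x,i))\in V_{i+1}$.

Form $L_\theta$ from $B_\theta$ by turning both sides into cliques and attaching $k-3$ new pendant vertices, called \emph{whiskers}, to each spine vertex. A clique of $L_\theta$ that meets both sides or contains a whisker is finite, so every infinite clique lies within a side. We call neighbors in $B_\theta$ \emph{$B$-neighbors}.

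\begin{Claim}\label{cl:good}
The graph $L_\theta$ is $k$-representable. If a Borel set $U$ contains only countably many entire components of $B_\theta$, then $L_\theta[U]$ is Borel $k$-representable.
\end{Claim}

\begin{proof}
For $U\subseteq V(L_\theta)$, call a spine vertex in $U$ \emph{full} if its three $B$-neighbors and all its whiskers lie in $U$. Suppose the edges of $B_\theta$ between full vertices are oriented with all outdegrees at most $1$. Then the following cliques cover all vertices and edges of $L_\theta[U]$:
\begin{itemize}
\item $V_0\cap U$ and $V_1\cap U$;
\item $N[w]\cap U$, for each whisker $w\in U$;
\item for each full $p$, the set consisting of $p$ and its $B$-neighbors other than its out-neighbor;
\item each edge of $B_\theta$ inside $U$ that has no full end.
\end{itemize}
A full vertex lies in at most $1+(k-3)+2=k$ of these cliques. Any other vertex of $B_\theta$ in $U$ has at most $k-1$ neighbors in $U$ outside its side, and it lies in one clique for its side and at most one for each such neighbor. A whisker lies in one clique. So assigning to each vertex the cliques that contain it gives a $k$-representation, which is Borel if $U$ and the orientation are.

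For $U=V(L_\theta)$, we direct each spine using the axiom of choice. For $U$ as in the second statement, the full vertices induce in $B_\theta$ a union of finite paths, rays, and countably many bi-infinite paths. Direct the finite paths and rays away from an endpoint chosen in a Borel way, and direct the bi-infinite paths arbitrarily. This orientation is Borel.
\end{proof}

\begin{Claim}\label{cl:bad}
The graph $L_\theta$ is not Borel $k$-representable.
\end{Claim}

\begin{proof}
Suppose it is, and consider the at most $k$ stars containing a spine vertex $p$. One of them is infinite, and so it lies in the side of $p$. Another $k-3$ consist of $p$ and a whisker. Hence at most two of them contain a $B$-neighbor of $p$.

For consecutive spine vertices $p$ and $p'$, write $p\to p'$ if some star contains $p$ and $p'$ but no other $B$-neighbor of $p$. This relation is Borel. We cannot have $p\to p'$ for both spine neighbors $p'$ of $p$, since then no star would contain both $p$ and $\ell(p)$. On the other hand, for consecutive $p$ and $p'$, we have $p\to p'$ or $p'\to p$, since otherwise a star containing both would contain a $4$-cycle of $B_\theta$.

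Let $A=\{y:p(y)\to p(\tau y)\}$, so that $\iota A=\{y:p(y)\to p(\tau^{-1}y)\}$. We have shown that
\[
A\cap\iota A=\emptyset\qquad\text{and}\qquad A\cup\tau^{-1}(\iota A)=Y.
\]
Therefore $\mu(A)=1/2$ and $\tau^{-1}A\subseteq A$, contradicting the ergodicity of $\tau$.
\end{proof}

\begin{Claim}\label{cl:unique}
A Borel graph $H$ that is not Borel $k$-representable has a Borel copy in $L_\theta$ for at most one $\theta$.
\end{Claim}

\begin{proof}
Suppose $H=L_\theta[U]$ and $e$ embeds $H$ as an induced subgraph of $L_{\theta'}$. By Claim~\ref{cl:good}, $U$ contains a component $D$ of $B_\theta$. The infinite cliques $D\cap V_0$ and $D\cap V_1$ are mapped into sides of $L_{\theta'}$, and into different sides, since $D$ is not a clique. Thus $e$ embeds $B_\theta[D]$ as an induced subgraph of $B_{\theta'}$. Only spine vertices have degree $3$, so $e$ maps the spine of $D$ onto a spine of $B_{\theta'}$, and hence maps the tips of $D$ onto the tips of that spine. Comparing the densities of the tips of degree $2$, we get $4\theta=4\theta'$.
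\end{proof}

Now let $\mathcal H$ be as in Theorem~\ref{thm:nobasis}. By Claims~\ref{cl:good} and \ref{cl:bad}, each $L_\theta$ contains a Borel copy of some $H_\theta\in\mathcal H$. The graph $H_\theta$ is $k$-representable and contains a Borel copy of itself, so it is not Borel $k$-representable. By Claim~\ref{cl:unique}, the map $\theta\mapsto H_\theta$ is injective, and hence $|\mathcal H|\geq2^{\aleph_0}$. \qed

\begin{thebibliography}{HKL90}

\bibitem[AB23]{AB} J.~Anderson and A.~Bernshteyn, \emph{Borel line graphs}, J. Symb. Log.; arXiv:2310.07893.

\bibitem[Bei70]{Bei} L.\,W.~Beineke, \emph{Characterizations of derived graphs}, J. Combin. Theory \textbf{9} (1970), 129--135.

\bibitem[BM73]{BM} J.-C.~Bermond and J.-C.~Meyer, \emph{Graphe repr\'esentatif des ar\^etes d'un multigraphe}, J. Math. Pures Appl. \textbf{52} (1973), 299--308.

\bibitem[FM77]{FM} J.~Feldman and C.\,C.~Moore, \emph{Ergodic equivalence relations, cohomology, and von Neumann algebras.~I}, Trans. Amer. Math. Soc. \textbf{234} (1977), 289--324.

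\bibitem[Fra82]{Fra} P.~Frankl, \emph{An extremal problem for two families of sets}, European J. Combin. \textbf{3} (1982), 125--127.

\bibitem[GX24]{GX} S.~Gao and M.~Xiao, \emph{The Borel Ramsey properties for countable Borel equivalence relations}, arXiv:2401.14605.

\bibitem[HKL90]{HKL} L.\,A.~Harrington, A.\,S.~Kechris, and A.~Louveau, \emph{A Glimm--Effros dichotomy for Borel equivalence relations}, J. Amer. Math. Soc. \textbf{3} (1990), 903--928.

\bibitem[Kec95]{Kec} A.\,S.~Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem[KST99]{KST} A.\,S.~Kechris, S.~Solecki, and S.~Todorcevic, \emph{Borel chromatic numbers}, Adv. Math. \textbf{141} (1999), 1--44.

\bibitem[KP94]{KP} H.\,A.~Kierstead and S.\,G.~Penrice, \emph{Radius two trees specify $\chi$-bounded classes}, J. Graph Theory \textbf{18} (1994), 119--129.

\bibitem[Mil11]{Mil} B.\,D.~Miller, \emph{A classical proof of the Kanovei--Zapletal canonization}, in: Set Theory and Its Applications, Contemp. Math. \textbf{533}, Amer. Math. Soc., 2011.

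\bibitem[Sze69]{Sze} E.~Szemer\'edi, \emph{On sets of integers containing no four elements in arithmetic progression}, Acta Math. Acad. Sci. Hungar. \textbf{20} (1969), 89--104.

\end{thebibliography}

\appendix

\section{Limits of Theorem~\ref{thm:hyper}}\label{sec:examples}

\begin{Example}[The rank must grow]
Let $k\geq3$, and let $1,\xi,\eta$ be rationally independent. Take as vertices the sets $[x]=\{x,-x\}$, where $x\in\R/\Z$ and $2x\notin\Z\xi+\Z\eta$, and join $[x]$ to $[x\pm\xi]$, $[x\pm\eta]$, and $[x\pm(\xi-\eta)]$. Every component is a triangular lattice. Attach $k-3$ pendant vertices to each vertex. The resulting Borel graph has bounded degree, so it omits $\K_0$. It is $k$-representable: use the pendant edges and, in each lattice, one of the two translation classes of triangles.

In any $k$-representation, the six lattice neighbors of a lattice vertex are covered by at most three stars through that vertex. These stars must be three alternate triangles. So, of two triangles sharing an edge, exactly one is a star, and hence in each lattice the triangles that are stars form exactly one translation class. Let $A$ be the set of all $x$ such that $\{[x],[x+\xi],[x+\eta]\}$ is a star. Then $A+\xi=A$, and $x\in A$ if and only if $-x\notin A$. By the ergodicity of irrational rotations, $A$ is not measurable, so the representation is not Borel.
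\end{Example}

\begin{Example}[Local countability is needed]
Let $B$ be the graph on $\Can\times\{0,1\}$ that joins $(s_n0\alpha,0)$ to $(s_n1\alpha,1)$ for all $n$ and $\alpha$. It is locally countable. It is also acyclic, since its edges project injectively to edges of $\G_0$. Form $L$ by turning both sides $\Can\times\{i\}$ into cliques. After rooting each component of $B$, we get a $3$-representation of $L$ by assigning to each vertex its side, itself, and its parent, if any.

The graph $L$ omits $\K_0$, because it has no three pairwise nonadjacent vertices. It also omits $\M_0$: the two uncountable cliques of $\M_0$ would lie in different sides, creating a $4$-cycle in $B$. Yet $L$ has no Borel representation. Indeed, if $C$ is $\E_0$-invariant and comeager, then the relation $\{(\alpha,\beta)\in C^2:(\alpha,0)\simeq(\beta,1)\}$ is disjoint from the diagonal of $C^2$ but has the diagonal in its closure, and Lemma~\ref{lem:closed} applies.
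\end{Example}

\end{document}
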